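\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bg}{{\bf g}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cO}{{\mathcal O}}
\renewcommand{\Re}{\mathop{\rm Re}}
\title{Jet Transversality for Closed Minimal Submanifolds in Generic Families of Riemannian Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove a multijet transversality theorem for prime closed minimal submanifolds of any dimension in a compact $n$-manifold. It holds for generic $d$-parameter families of metrics, even within a conformal class, and it allows surfaces to have branch points. For $n\geq 4$ it implies that prime minimal surfaces are unbranched when $d<2n-6$. When $d<n-2$, their tangent planes at a self-intersection are never simultaneously complex, and all area minimizing integral two-cycles are supported on imbedded surfaces. Both bounds are sharp. On every compact three-manifold, prime minimal spheres with branch points exist for a nonempty open set of metrics.
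\end{abstract}

\section{Introduction}
\label{S:introduction}

Let $M$ be a compact connected manifold of dimension $n$, without boundary. When $n\geq 4$ and the metric is generic, the Bumpy Metric Theorem of Moore \cite{M1} shows that prime closed parametrized minimal surfaces in $M$ are immersions with transversal crossings. In \cite{M3} Moore found a further generic property for $n=4$: the two tangent planes at a double point are not complex lines for a common orthogonal complex structure. White \cite{W19} treated prime minimal immersions of every dimension. He showed that they are transversal to themselves and to any given submanifold of $M$, even if the metric is generic only within a conformal class. Both authors deduce that area minimizing two-cycles in a generic metric are supported on imbedded surfaces.

These theorems concern the positions of the sheets and one particular condition on their tangent planes. The purpose of this article is to prove the general statement, an analog for minimal submanifolds of the Multijet Transversality Theorem (\cite{GG}, Chapter~II, \S 4). It applies to conditions on any number of derivatives at any number of points. We prove it for families of metrics and in the presence of branch points, and this lets us find the exact number of parameters at which the conclusions of \cite{M1} and \cite{M3} break down.

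By a {\em closed minimal submanifold\/} of dimension $m$, where $1\leq m<n$, we mean a map $f:\Sigma\rightarrow M$ from a closed $m$-manifold, which need not be connected or orientable. If $m\neq 2$ we require $f$ to be a minimal immersion. If $m=2$ we require it to be conformal and harmonic, and nonconstant on each component. In that case $df$ vanishes at finitely many {\em branch points\/} $p_1,\ldots,p_q$, to finite orders $\nu_1,\ldots,\nu_q$. We set
$$\Sigma^\circ=\Sigma-\{p_1,\ldots,p_q\},\qquad c(f)=\sum_{i=1}^q\bigl(2(n-2)\nu_i-2\bigr),$$
so that $\Sigma^\circ=\Sigma$ and $c(f)=0$ for an immersion. We call $f$ {\em prime\/} if each component of $\Sigma^\circ$ contains a point $x$ with $f^{-1}(f(x))=\{x\}$. This excludes multiple covers and repeated components. The prime surfaces of \cite{M1} have this property.

A {\em $d$-parameter family\/} $\bg=(g_\lambda)$ is a metric on $M$ which depends smoothly on $\lambda\in\R^d$; when $d=0$ it is a single metric. Throughout, $\cG$ denotes either the space of all such families, or the space of families $(e^{2u_\lambda}g^0_\lambda)$ conformal to a given one. We give $\cG$ the topology of $C^\infty$ convergence on compact sets. A property holds for {\em generic\/} $\bg\in\cG$ if it holds on a countable intersection of open dense sets.

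Let $\cJ^k$ be the manifold of pairs consisting of the $k$-jet of an $m$-dimensional submanifold at a point of $M$ and the $k$-jet of a metric at the same point. Given a metric $g$, let $\cE^k(g)\subseteq\cJ^k$ consist of the pairs in which the metric jet is that of $g$, and the mean curvature of the submanifold has vanishing $(k-2)$-jet. (The last condition is empty for $k\leq1$.) We will see that $\cE^k(g)$ is a submanifold, as is
$$\cE(\bg)=\{(\lambda,\sigma_1,\ldots,\sigma_r):\sigma_i\in\cE^k(g_\lambda)\}\subseteq\R^d\times(\cJ^k)^r.$$
Write $(\Sigma^\circ)^{(r)}$ for the set of $r$-tuples of distinct points of $\Sigma^\circ$. If $f$ is minimal for $g$, the jets of its sheets and of $g$ define a map
$$j^k_rf:(\Sigma^\circ)^{(r)}\longrightarrow\cE^k(g)^r.$$

\vskip .1in
\noindent
{\bf Theorem~1.} {\sl Fix $m$, $k$, $r$ and a submanifold $W$ of $\R^d\times(\cJ^k)^r$. For generic $\bg\in\cG$, the pairs $(\lambda,f)$, with $f$ a prime closed $m$-dimensional minimal submanifold for $g_\lambda$, are exhausted up to reparametrization by countably many families $t\mapsto(\lambda_t,f_t)$ of such pairs. Each family is smooth on $\Sigma^\circ$ and has the following properties.
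\begin{enumerate}
\item The branching orders of $f_t$ are independent of $t$, and $t$ ranges over a manifold of dimension $d-c(f_t)$. In particular, $c(f_t)\leq d$.
\item The map $(t,x)\mapsto(\lambda_t,j^k_rf_t(x))$ is transversal to $W$ at a point if and only if $\cE(\bg)$ is transversal to $W$ at the image of that point.
\end{enumerate}}

\vskip .1in
\noindent
For $d=0$ this says that in a generic metric every prime closed minimal submanifold is exactly as transversal to $W$ as the minimal surface equation allows. Of course, countably many choices of $W$ can be treated at once. The case $d=k=0$ contains White's transversality theorems for minimal immersions, and Moore's theorem comes from one choice of $W$ with $k=1$ and $r=n/2=2$. For an example with $k=2$, let $W$ be the locus on which the trace-free second fundamental form vanishes. It has codimension $(n-m)(m(m+1)/2-1)$. Hence for a generic metric in any conformal class, the second fundamental form of a prime closed minimal submanifold vanishes nowhere if $m\geq3$, or if $m=2$ and $n\geq4$.

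Our main application is to surfaces. We say that two planes $P,Q\subseteq T_yM$ are {\em simultaneously complex\/} if both are complex lines for some orthogonal complex structure on $P+Q$. This includes the case $P=Q$.

\vskip .1in
\noindent
{\bf Theorem~2.} {\sl Suppose that $n\geq4$. For generic $\bg\in\cG$, the following statements hold for every metric $g_\lambda$ of the family.
\begin{enumerate}
\item If $d<2n-6$, every prime closed minimal surface is an immersion.
\item If $d<n-2$, no two sheets of a prime closed minimal surface meet with simultaneously complex tangent planes.
\item If $d<n-2$, every homologically area minimizing integral two-cycle is a sum of disjoint imbedded minimal surfaces with integer multiplicities.
\end{enumerate}}

\vskip .1in
\noindent
Here is how Theorem~2 follows from Theorem~1. A branched surface has $c(f)\geq2n-6$, which gives the first statement. Since $n-2\leq 2n-6$, there are no branch points in the other two cases either.

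If $P$ and $Q$ are simultaneously complex, the orthogonal projection $Q\rightarrow P$ is complex linear, and so is a multiple of an isometry. Thus $Q=P$, or $Q\perp P$, or $Q$ is the graph of a nonzero conformal linear map $A:P\rightarrow P^\perp$. For fixed $P$ these conditions define submanifolds of the Grassmannian, of codimensions $2(n-2)$, $4$ and $2$. (The trace-free part of $A^*A$ is a submersive function of $A$ when $A$ is injective.) Adding the condition that the two base points agree, and using the metric recorded in the first jet, we obtain three submanifolds $W\subseteq\R^d\times(\cJ^1)^2$ of codimension at least $n+2$. Each is transversal to $\cE(\bg)$, because the second plane and its base point can be moved freely. The map in Theorem~1 has a domain of dimension $d+4<n+2$, so it misses all three. This proves the second statement.

By the regularity theorem of Almgren and Chang \cite{Ch} (see also \cite{DSS}), an area minimizing integral two-cycle is a sum, with positive integer multiplicities, of the components of an oriented closed minimal surface $f$ which is injective outside a finite set. In particular $f$ is prime, and hence is an immersion. Suppose that two sheets meet with distinct tangent planes. The tangent cone there is area minimizing, and so is the part of it formed by these two planes. Theorem~2 of Morgan \cite{Mor} shows that a sum of two distinct oriented planes can minimize area only if they are simultaneously complex. By the second statement, then, no two sheets meet. QED

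\vskip .1in
\noindent
For $d=0$ and $\cG$ the space of all metrics, the first statement is due to Moore \cite{M1}, who also discusses one-parameter families. In that case the second statement for $n=4$ is Theorem~1 of \cite{M3}, and the third is in \cite{M3} and \cite{W19}. To our knowledge, all three are new within a conformal class even for $d=0$. None of the bounds on $d$ can be improved:

\vskip .1in
\noindent
{\bf Theorem~3.} {\sl
\begin{enumerate}
\item If $n\geq3$ and $d=2n-6$, there is a nonempty open set of $d$-parameter families on $M$, each of which contains a metric admitting a prime minimal two-sphere with a branch point.
\item Suppose that $n\geq4$, that $d=n-2$, and that $\alpha\in H_2(M;\Z)$ has infinite order. Then there is a nonempty open set of $d$-parameter families, each of which contains a metric for which $\alpha$ has a unique area minimizing representative, and this representative is an immersed surface with one double point. The tangent planes at the double point are simultaneously complex.
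\end{enumerate}}

\vskip .1in
\noindent
We do not know whether the second statement extends to nonzero torsion classes. The case $n=3$ of the first deserves comment. The Bumpy Metric Theorem is stated in the revised version of \cite{M1} for $n\geq4$, but it is quoted in \cite{M3}, from Theorem~5.1.1 of \cite{M2}, for $n\geq3$. Theorem~3 shows that its assertion about branch points is false when $n=3$. What is true in that dimension, by Theorem~1, is that generically all branch points of prime surfaces have order one. This does not affect the four-dimensional results of \cite{M3}.

Several ideas used below come from earlier work. The number $c(f)$, and the exceptional role of simple branch points in dimension three, appear in the index theorem of B\"ohme and Tromba \cite{BT} for the Plateau problem. Moving a minimal submanifold at chosen points by a conformal change supported elsewhere is the method of White \cite{W19}, who uses the approximation theorem of Lax \cite{Lax}; our Lemma~2 is a version for jets. We treat branch points as conical singularities in weighted spaces; for related analysis of branched minimal submanifolds see \cite{FMM}. The metric in the second part of Theorem~3 is built in the spirit of Zhang's gluing of calibrations \cite{Z}, which Liu \cite{Liu} used to produce persistent singularities of minimizers of dimension at least three.

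\section{Proof of Theorem~1}
\label{S:proof1}

We first describe the minimal submanifolds near a given one as the zeros of a Fredholm map. We then show that conformal changes produce all admissible variations of their jets, and finish with Sard's Theorem. A reader interested only in immersions can take $q=0$ throughout.

There are countably many choices for $\Sigma$, for the number of branch points on each component, and for their orders, so we fix these data. We also fix points $p_1,\ldots,p_q$ and disjoint coordinate disks about them. After composition with a diffeomorphism, any minimal surface with these data is branched at the $p_i$ and is conformal in the given coordinates. Let $\cS$ be the space of pairs $(g,f)$, with $f$ prime, minimal for $g$, and normalized in this way. With the $C^\infty$ topology, $\cS$ is second countable.

Fix $(g_0,f)\in\cS$. Choose coordinates on $M$ centered at each of the points $f(p_i)$, and let $\exp$ be the exponential map of an auxiliary metric which is Euclidean in these coordinates near these points. Consider one branch point, with coordinate $z$ and order $\nu$, and put $\mu=\nu+1$. The harmonic map equation gives $\Delta f=O(|z|^{2\nu})$, so the leading Taylor term of $f$ is harmonic:
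\begin{equation} f(z)=\Re(Az^\mu)+R(z),\qquad\hbox{with $R$ smooth and $O(|z|^{\mu+1})$.}\label{E:taylor}\end{equation}
Since $f$ is conformal, $w\mapsto\Re(Aw)$ is a conformal linear imbedding of $\C$. After a linear change of coordinates, it is the inclusion of the first factor of $\C\times\R^{n-2}$. Write the first component of $f$ as $z^\mu G(z)^\mu$ with $G\rightarrow1$, and put $\zeta=zG(z)$. Near the origin $\zeta$ is a bi-Lipschitz coordinate, smooth for $z\neq0$, and
\begin{equation} f=(\zeta^\mu,h(\zeta)),\qquad|\nabla^jh|\leq C_j|\zeta|^{\mu+1-j}\quad\hbox{for all $j\geq 0$}.\label{E:graph}\end{equation}
Thus $f$ is the graph of a multivalued function of $w=\zeta^\mu$. The coordinates $(\log|\zeta|,\arg\zeta)$ give $\Sigma^\circ$ a cylindrical end at each branch point.

Let $F$ be a complement to $T\Sigma^\circ$ in $f^*TM$ which equals the constant factor $\R^{n-2}$ on each end, and give that end the weight $\delta=\mu+\frac12$. We use the Sobolev exponent $n$, which exceeds $m$. Let $X_0$ be the space of sections $s$ of $F$ which are locally $L^n_2$ and satisfy $|\zeta|^{-\delta}s\in L^n_2$ on each cylinder. Let $Y$ be the space of sections $\eta$ which are locally $L^n$ and satisfy $|\zeta|^{2\mu-\delta}\eta\in L^n$ on each cylinder. To let the branch points and their tangent planes move, we set
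$$X=X_0\times\prod_{i=1}^q\left(\R^n\times\hbox{Hom}_\R(\C,\R^{n-2})\right).$$
For small $\xi=(s,(a_i,B_i))\in X$, define
$$f_\xi=\exp_f\Bigl(s+\sum_i\chi_i\cdot\bigl(a_i+(0,B_iw)\bigr)\Bigr),$$
where $\chi_i$ is a cutoff function on $\Sigma$ equal to one near $p_i$. Near a branch point,
\begin{equation} f_\xi=a+(w,v),\qquad v=Bw+h+s.\label{E:fxi}\end{equation}
The derivative of $\exp$, followed by normal projection, identifies $F$ with the normal bundle of $f_\xi$. Using this identification, let $P(g,\xi)$ be the mean curvature vector of $f_\xi$ for the metric $g$, regarded as a section of $F$. At a zero of $P$, the partial derivative $D_sP$ is then the Jacobi operator $L$ of $f_\xi$.

\vskip .1in
\noindent
{\bf Lemma~1.} {\sl There is a neighborhood $\cO$ of $(g_0,0)$ on which the following statements hold.
\begin{enumerate}
\item $P$ takes values in $Y$, and is smooth in $\xi$ and in any finite set of parameters on which $g$ depends smoothly. Its derivatives vary continuously with the family of metrics. The operators $D_sP$ and $D_\xi P$ are Fredholm, and the latter has index $-c(f)$.
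\item If $P(g,\xi)=0$, then up to reparametrization $f_\xi$ is a prime closed minimal submanifold for $g$, with the same branching orders as $f$.
\item Every pair $(g,f')\in\cS$ sufficiently near $(g_0,f)$ arises in this way.
\end{enumerate}}

\vskip .1in
\noindent
{\em Proof.} In terms of (\ref{E:fxi}), with derivatives taken in $w$,
\begin{equation} P=\sum\gamma^{ab}(f_\xi,Dv)\,\partial_a\partial_bv+\beta(f_\xi,Dv),\label{E:mse}\end{equation}
where $\gamma$ is the induced metric, and $\gamma^{ab}$ and $\beta$ are smooth functions determined by the one-jet of $g$. The Sobolev Lemma gives $|Ds|\leq C\|s\|\,|\zeta|^{1/2}$. Hence $\xi\mapsto(f_\xi,Dv)$ is a continuous affine map into the bounded continuous functions, on which composition with a smooth function is a smooth operation. Since $D^2h=O(|\zeta|^{1-\mu})$, the map $\xi\mapsto D^2v$ is continuous and affine into $Y$. Bounded functions belong to $Y$ and act on $Y$ by multiplication. This proves smoothness on the ends, and the same reasoning applies on the compact part.

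At $(g_0,0)$ we have $\gamma^{ab}=\hbox{const}\cdot\delta^{ab}+O(|\zeta|)$, and the lower order coefficients of $D_sP$ in (\ref{E:mse}) are $O(|\zeta|^{1-\mu})$. So $|w|^2D_sP$ converges exponentially, with all derivatives, to a multiple of the Laplacian of the cylinder acting on $\R^{n-2}$-valued functions. The indicial roots of this Laplacian are the integers, each with multiplicity $2(n-2)$. By the theorem of Lockhart and McOwen \cite{LM}, $D_sP$ is Fredholm for nonintegral weights, and its index drops by $2(n-2)$ whenever the weight on one end increases past an integer. Since $L$ is formally self-adjoint, the indices for the weights $(\delta_i)$ and $(-\delta_i)$ are negatives of each other. There are $2\mu_i+1$ integers between $-\delta_i$ and $\delta_i$, so $D_sP$ has index $-(n-2)\sum(2\mu_i+1)$. Each pair $(a_i,B_i)$ adds $3n-4$, and
$$-(n-2)(2\nu_i+3)+3n-4=2-2(n-2)\nu_i.$$
This gives the index at $(g_0,0)$, and therefore nearby.

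If $P(g,\xi)=0$, elliptic regularity shows that $f_\xi$ is a smooth minimal immersion of $\Sigma^\circ$. On each end the induced metric is comparable to $|dw|^2$, so the end has finite area and is conformally a punctured disk. A finite energy harmonic map extends smoothly over a puncture \cite{SU}. By (\ref{E:fxi}) the extension has area density $\mu_i$ at $p_i$, so its branching order is $\nu_i$. Moreover, $f_\xi$ is uniformly close to $f$, and $C^1$ close on compact subsets of $\Sigma^\circ$. A point of $\Sigma^\circ$ with $f^{-1}(f(x))=\{x\}$ therefore retains this property, and $f_\xi$ is prime.

Finally, let $(g,f')\rightarrow(g_0,f)$ in $\cS$. At a branch point put $a=f'(p_i)$. Then $f'-a$ has an expansion (\ref{E:taylor}), with $A'\rightarrow A$ and $R'\rightarrow R$ smoothly. Its first component is $\ell(z^\mu)+O(|z|^{\mu+1})$, where $\ell$ is real linear and tends to the identity. Write this component as $z^\mu G'(z)^\mu$. On a small fixed disk, $|G'-1|+|z||\nabla G'|$ is small and each $|z|^j|\nabla^jG'|$ is uniformly bounded. In the coordinate $\zeta=zG'(z)$ we thus have
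$$f'=a+(\zeta^\mu,B\zeta^\mu+h'(\zeta)),$$
where $a\rightarrow0$, $B\rightarrow0$, and $h'$ satisfies (\ref{E:graph}) with uniform constants. Away from $\zeta=0$, $h'$ converges smoothly to $h$. Since $\delta<\mu+1$, dominated convergence shows that $s=h'-h$ tends to zero in the weighted norm. On the compact part, the inverse function theorem gives a unique reparametrization of $f'$ near the identity which has the form $f_\xi$ with these $(a_i,B_i)$. By uniqueness the two descriptions agree where they overlap. Hence $f'$ is a reparametrization of $f_\xi$ with $\xi\rightarrow0$. QED

\vskip .1in
We call $(\cO,P)$ a {\em chart\/}. Since $\cS$ is second countable, countably many charts account for all of $\cS$.

Now let $(g,\xi)$ be any zero of $P$ in a chart, write $f$ for $f_\xi$, and identify $F$ with the normal bundle. Given distinct points $x_1,\ldots,x_r\in\Sigma^\circ$, let
$$U=\{x\in\Sigma^\circ-\{x_1,\ldots,x_r\}:f^{-1}(f(x))=\{x\}\}.$$
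This set is open, and it meets every component of $\Sigma^\circ-\{x_1,\ldots,x_r\}$. For $m\geq2$ this holds because $f$ is prime and removing finitely many points does not disconnect a component. For $m=1$ it holds because a prime union of closed geodesics has finitely many self-intersections.

Under a conformal change the mean curvature transforms by
\begin{equation} H_{e^{2u}g}=e^{-2u}\left(H_g-m(\nabla u)^\perp\right).\label{E:conformal}\end{equation}
Since $f(U)$ is a closed imbedded submanifold of the open set $M-f(\Sigma-U)$, every normal field in $C^\infty_c(U)$ has the form $m(\nabla u)^\perp$, with $u$ compactly supported in that open set. Thus {\em every element of $C^\infty_c(U)$ is the derivative of $P$ along a conformal variation which vanishes near the points $f(x_i)$.}

\vskip .1in
\noindent
{\bf Lemma~2.} {\sl
\begin{enumerate}
\item $L(X_0)+C^\infty_c(U)=Y$.
\item Let $\psi_i$ be a germ of a normal field at $x_i$ such that $L\psi_i$ has vanishing $(k-2)$-jet at $x_i$. Then there is a $\psi\in X_0$, with $L\psi\in C^\infty_c(U)$, which has the same $k$-jet as $\psi_i$ at $x_i$ for $1\leq i\leq r$.
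\end{enumerate}}

\vskip .1in
\noindent
{\em Proof.} The sum in the first statement is closed, since $L(X_0)$ is closed and has finite codimension. A continuous functional on $Y$ which annihilates the sum is a locally integrable weak solution of the Jacobi equation, and it vanishes on $U$. The principal part of $L$ is a scalar Laplacian, so by unique continuation \cite{Ar} the functional is zero.

For the second statement, let $S$ be the space of $\psi\in X_0$ with $L\psi\in C^\infty_c(U)$. Let $\ell$ be a linear functional on the $k$-jets at $x_1,\ldots,x_r$ which annihilates $S$. It suffices to show that $\ell$ annihilates $(\psi_1,\ldots,\psi_r)$.

Given $\eta\in C^\infty_c(\Sigma^\circ)$, choose $\psi\in X_0$ with $L\psi-\eta\in C^\infty_c(U)$, and set $\tau(\eta)=\ell(\psi)$. This is independent of the choice of $\psi$. By the first statement, $\psi$ can be chosen to depend linearly and continuously on $\eta\in Y$, with $L\psi-\eta$ in a fixed finite-dimensional space. Elliptic estimates then show that $\tau$ is a distribution. By construction,
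$$\tau=0\quad\hbox{on $U$},\qquad\tau(L\psi)=\ell(\psi)\quad\hbox{for $\psi\in C^\infty_c(\Sigma^\circ)$}.$$
So $\tau$ is a Jacobi field away from the $x_i$, and by unique continuation it is supported at the $x_i$. It is therefore a finite sum of derivatives of delta functions. Suppose that it is nonzero and has order $l$. The top order part of $L^*\tau$ is obtained from that of $\tau$ by multiplying by a nonzero quadratic polynomial, the symbol of $L$. Thus $L^*\tau=\ell$ has order exactly $l+2$, and $l\leq k-2$. In all cases, then, $\ell(\psi)=\tau(L\psi)$ vanishes whenever $L\psi$ has vanishing $(k-2)$-jets at the $x_i$. QED

\vskip .1in
To interpret this lemma, write submanifolds locally as graphs, so that the minimal surface equation takes the form (\ref{E:mse}). It can be solved for $\partial_1^2v$. Its derivatives of order at most $k-2$ then determine, inductively, the partial derivatives of $v$ of order at most $k$ which contain $\partial_1^2$, and they leave the others free. Hence these equations are independent, and $\cE^k(g)$ and $\cE(\bg)$ are submanifolds. Linearizing the equations, we see that the tangent space to $\cE^k(g)$ at the jet of $f$ at $x_i$ is spanned by two kinds of vectors: those obtained by moving $x_i$, and the $k$-jets of the fields $\psi_i$ in Lemma~2.

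We can now prove the theorem. Fix a chart, and write
$$P(\bg,\lambda,\xi)=P(g_\lambda,\xi),\qquad e(\bg,\lambda,\xi,x)=(\lambda,j^k_rf_\xi(x)).$$
It suffices to prove two things for generic $\bg$. The first is that $D_{(\lambda,\xi)}P$ is onto at every zero of $P(\bg,\cdot,\cdot)$, so that the zero set is a manifold of dimension $d-c(f)$. The second is that on the product of this manifold with $(\Sigma^\circ)^{(r)}$, the map $e$ is transversal to $W$ wherever $\cE(\bg)$ is. The converse implication is automatic, because $e$ takes its values in $\cE(\bg)$.

Consider a point $(\bg_0,\lambda_0,\xi_0,x_0)$ at which $P=0$, and whose image under $e$ is a transversal intersection of $\cE(\bg_0)$ with $W$. Near that image, write $W$ as the zero set of a submersion $\rho$. Lemma~2 provides a finite-dimensional space $V$ of functions on $M$, all vanishing near the images of the entries of $x_0$, with two properties. The derivative of
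$$(u,\xi)\mapsto P(e^{2u}\bg_0,\lambda_0,\xi),\qquad u\in V,$$
at $(0,\xi_0)$ is onto, and its kernel contains variations which realize all the jets in the second part of the lemma. For $\bg$ near $\bg_0$, let
$$Z_\bg=\{(u,\lambda,\xi)\hbox{ near }(0,\lambda_0,\xi_0):P(e^{2u}\bg,\lambda,\xi)=0\}.$$
By the implicit function theorem, $Z_\bg$ is a smooth graph over a fixed finite-dimensional ball, and it varies continuously with $\bg$ in the $C^\infty$ topology. Interior elliptic estimates show that
$$e_\bg(u,\lambda,\xi,x)=e(e^{2u}\bg,\lambda,\xi,x)$$
is smooth on $Z_\bg\times(\Sigma^\circ)^{(r)}$, and also varies continuously with $\bg$.

Near the base point, $e_{\bg_0}$ takes values in $\cE(\bg_0)$, since the functions in $V$ vanish near the relevant points of $M$. It is a submersion into $\cE(\bg_0)$. Indeed, the first property of $V$ lets us vary $\lambda$ arbitrarily, and the second, together with the motions of $x$, fills out the tangent space for fixed $\lambda$. Consequently $\rho\circ e_{\bg_0}$ is a submersion at the base point. After shrinking the ball and restricting $x$ to a neighborhood $O$ of $x_0$, we may assume that $\rho\circ e_\bg$ is a submersion on $Z_\bg\times O$ for all $\bg$ in a neighborhood $\cU$ of $\bg_0$.

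Let $\pi:Z_\bg\rightarrow V$ be the projection. Choose a small closed neighborhood $K$ of $(\lambda_0,\xi_0,x_0)$, and shrink $\cU$, so that the zeros of $P(\bg,\cdot,\cdot)$ in $K$ lie over a fixed compact part of the ball and of $O$. Call $\bg\in\cU$ {\em bad\/} if one of our two assertions fails at a zero in $K$. This means that at a point with $u=0$, either $\pi$ is not a submersion, or $\rho\circ e_\bg=0$ and $(\pi,\rho\circ e_\bg)$ is not a submersion. By compactness the bad set is closed in $\cU$.

On the other hand, let $\bg\in\cU$. By Sard's Theorem, almost every $u\in V$ is a regular value both of $\pi$ and of its restriction to the manifold $(\rho\circ e_\bg)^{-1}(0)$. If such a $u$ is small, the zeros in $K$ for the family $e^{2u}\bg$ are points of $Z_\bg$ lying over $u$, so $e^{2u}\bg$ is not bad. This family belongs to $\cG$, for either choice of $\cG$. Hence the bad set is nowhere dense.

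The same argument with $\rho$ omitted applies at every zero of $P$, and deals with the first assertion alone. Since $\cG\times\R^d\times X\times(\Sigma^\circ)^{(r)}$ is second countable, countably many of the sets $\cU\times K$ cover all the points in question. The exceptional families for one chart thus form a meager set, and there are countably many charts. QED

\section{Proof of Theorem~3}
\label{S:proof3}

We begin with the first statement. The plan is to construct one branched minimal sphere, and then to make it persistent.

Suppose that $n\geq4$. By general position, the germ $z\mapsto(z^2,z^3,0)\in\C^2\times\R^{n-4}$ extends to a map $f$ from $S^2$ into a coordinate ball of $M$, which passes through the origin only once and is otherwise an immersion with at most finitely many transverse double points. Choose a metric which is Euclidean near the origin, and which near each double point is flat with planar sheets. The mean curvature of $f$ is then supported where $f$ is an imbedding, and by (\ref{E:conformal}) a conformal change removes it. We obtain a prime minimal sphere with $c(f)=2n-6$.

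Suppose next that $n=3$. Regard $S^2\times\R$ as a spherical shell in $M$, and define
$$f:S^2=\C\cup\{\infty\}\rightarrow S^2\times\R,\qquad f(z)=(z^2,\phi(z)),\quad\phi(z)=b(|z|)\cos(3\arg z).$$
Here $b>0$ on $(0,\infty)$, with $b(t)=t^3$ near $0$ and $b(t)=t^{-3}$ near $\infty$. Away from the poles, the two sheets of $f$ are the graphs of $\phi$ and $-\phi$, and they cross transversally along $\phi=0$. Near either pole $f$ has the form $(z^2,\Re z^3)$. Near each of the two image points, take as metric the pullback of the Euclidean metric by $(w,t)\mapsto(w-\frac9{32}\bar w^2,t)$. Then $f$ is minimal near the poles, because
$$z\mapsto\left(z^2-\tfrac9{32}\bar z^4,\ \Re z^3\right)$$
is conformal and harmonic. Extend the metric to $M$ in any way.

To remove the remaining mean curvature, choose local coordinates in which a given sheet is $\{y^1=0\}$ and the other sheet, if present, is $\{y^2=0\}$. Add to the metric a compactly supported tensor $y^1\varphi\,(dy^2)^2$. This does not change the induced metric on $\Sigma$. It changes the first variation of area in the direction of a field $N$ by
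$$\frac12\int N(y^1)\,\varphi\,|dy^2|_\Sigma^2\,dA$$
on the first sheet, and by zero on the second. These effects are additive, so with a partition of unity we can cancel the first variation altogether. The sum of the added tensors is uniformly small if each $\varphi$ is supported near $y^1=0$, so the result is a metric. We obtain a prime minimal sphere with two branch points of order one, and $c(f)=0=2n-6$.

In both cases, consider the chart centered at $f$. For $\xi\in X$, let $\psi_\xi$ be the normal part of the corresponding variation field. We claim that $\psi_\xi=0$ only if $\xi=0$. Write $a=(a',a'')\in\C\times\R^{n-2}$. By (\ref{E:fxi}), if $\psi_\xi=0$, then near each branch point
$$a''+Bw+s=Dh\cdot a'.$$
The right side is $(\frac32\zeta a',0)$ when $n\geq4$, and $\frac32\Re(\zeta a')$ when $n=3$. Since $w=\zeta^2$ and $s=o(|\zeta|^2)$, we find successively that $a''$, $a'$ and $B$ vanish. Then $s=0$, because $F$ is transversal to $f$.

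Now change the metric by factors $e^{2u}$, where $u$ is supported near the imbedded part $f(U)$ and vanishes to first order along it. The surface stays minimal. By (\ref{E:conformal}), $D_\xi P$ changes by the operator
$$T_u\xi=-2\bigl(\hbox{Hess}\,u\,(\psi_\xi)\bigr)^\perp,$$
and the normal Hessian of $u$ can be any symmetric endomorphism field compactly supported in $U$. Among these metrics choose one for which $\ker D_\xi P$ has least dimension.

Suppose that the kernel contains some $\xi\neq0$. The index is at most zero, so a nonzero functional $\eta$ annihilates the image. Both $\psi_\xi$ and $\eta$ are nonzero Jacobi fields on the connected surface $\Sigma^\circ$, and by unique continuation there is a point of $U$ at which neither vanishes. We can therefore choose $u$ with $\eta(T_u\xi)\neq0$. Then $T_u$ induces a nonzero map from the kernel to the cokernel, and $D_\xi P+tT_u$ has a smaller kernel for small $t\neq0$. This is a contradiction.

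So $D_\xi P$ is injective, with cokernel of dimension $d=2n-6$. By Lemma~2 there are conformal variations $u_1,\ldots,u_d$ whose effects on $P$ span the cokernel. For the family $g_\lambda=e^{2\sum\lambda_iu_i}g$, the operator $D_{(\lambda,\xi)}P$ is invertible at the origin. The implicit function theorem gives a zero of $P$ for every nearby family, and by Lemma~1 this zero is a prime branched minimal sphere. This proves the first statement.

\vskip .1in
For the second statement we construct a calibrated surface with one double point. We then show that the calibration survives all small perturbations of the metric which satisfy $n-2$ conditions.

Since $n\geq4$, the class $\alpha$ is represented by a connected oriented imbedded surface. Take its connected sum with a small immersed sphere having one double point. We obtain an immersion $f:\Sigma\rightarrow M$ which represents $\alpha$ and has a single double point $o$. There are coordinates $(z,w,y)\in\C\times\C\times\R^{n-4}$ centered at $o$ in which the two oriented sheets are the $z$-plane and the $w$-plane.

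Since $\alpha$ has infinite order, some closed two-form has positive integral over $f$. By adding an exact form, we make it equal near $o$ to the standard K\"ahler form of $\C^2$. If $B$ is a small enough ball about $o$, there is a positive area form on $\Sigma$ which has the same integral and agrees with the pullback of our form near $f^{-1}(\bar B)$. The difference is the derivative of a one-form supported away from $f^{-1}(\bar B)$, and this one-form extends to $M$. We thus obtain a closed form $\omega_*$ which is standard on $B$ and has $f^*\omega_*>0$. Fix a metric $\gamma$ on $\Sigma$ with area form $f^*\omega_*$, Euclidean on the two sheets in $B$.

For a metric $g$ and a two-form $\omega$, consider the function
$$D_{g,\omega}(\Pi)=|\Pi|_g-\omega(\Pi)$$
of a simple two-vector $\Pi$. After any smooth normalization of $\Pi$, it is a function on the compact bundle of oriented two-planes. Let $Z_\Sigma$ be the set of oriented tangent planes of $f$, let $Z_o$ be the set of complex lines in $\C^2\subseteq T_oM$, and put $Z=Z_\Sigma\cup Z_o$. We will find a metric $g_*$ for which $D_*=D_{g_*,\omega_*}$ is nonnegative, has zero set $Z$, and satisfies two lower bounds:
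\begin{enumerate}
\item[(a)] Near each point of $Z-Z_o$, we have $D_*\geq c\,\hbox{dist}(\cdot,Z)^2$ for some $c>0$.
\item[(b)] For planes near $Z_o$ which are graphs $dw=\theta\,dz+\sigma\,d\bar z$, $dy=\eta(dz)$ with $|\theta|\leq2$,
$$D_*\geq c\left(|N|^2+|z|^2|\theta|^2\right),\qquad\hbox{where}\quad N=(w,y,\sigma,\eta).$$
The same holds with the roles of $z$ and $w$ exchanged.
\end{enumerate}

On $B$ we use the metric
$$A_1|dz|^2+A_2|dw|^2+|dy|^2,\qquad A_1=1+|w|^2+|y|^2,\quad A_2=1+|z|^2+|y|^2.$$
It dominates the Euclidean metric, so Wirtinger's inequality shows that $D_*\geq0$, with equality exactly on $Z$. Normalize a graph as in (b) to have unit projection to the $z$-plane, so that $\omega_*(\Pi)=1+|\theta|^2-|\sigma|^2$. For the Euclidean norm, $|\Pi|^2-\omega_*(\Pi)^2\geq4|\sigma|^2+|\eta|^2$. Together with Wirtinger's inequality for the metric itself, this gives
$$D_*\geq c(|\sigma|^2+|\eta|^2),\qquad D_*\geq(A_1-1)+(A_2-1)(|\theta|^2-|\sigma|^2).$$
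A suitable combination of these two inequalities yields (b), and also (a) over $B$.

Near any other point of the surface, choose coordinates $(x,y)\in\R^2\times\R^{n-2}$ in which the surface is $\{y=0\}$ and the $y$-directions are $\omega_*$-orthogonal to it. Since $\omega_*$ is closed, it differs from the area form of $\gamma$ by terms of the types $O(|y|^2)\,dx\wedge dx$, $O(|y|)\,dx\wedge dy$ and $O(1)\,dy\wedge dy$. Use the metric $(1+C|y|^2)\gamma+C|dy|^2$ with $C$ large. Over $y=0$, the function $D_*$ is positive except at the tangent plane. For graphs $dy=\eta(dx)$ near that plane, $D_*\geq|y|^2+|\eta|^2$. So this metric has the required properties near the given point. Away from the surface, any sufficiently large metric makes $D_*$ positive.

Let $g_*$ be obtained from these local metrics by a partition of unity, using only the first one near $o$. The norm $|\Pi|_g$ is the square root of a $2\times2$ determinant, so it is concave in $g$, and the lower bounds persist. All the local metrics induce $\gamma$ on $\Sigma$, so $D_*$ still vanishes on $Z$.

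The area of a nearby immersion exceeds that of $f$ by the integral of $D_*$ over it. By (a) and (b), $f$ is therefore minimal for $g_*$ and has positive definite second variation. Hence every $g$ near $g_*$ has a unique nearby minimal immersion $f_g$, up to reparametrization.

We define $\Phi(g)\in\R^{n-2}$ as follows. The projections to $\C^2$ of the two sheets of $f_g$ near $o$ meet at one point, and the first $n-4$ components of $\Phi$ are the difference of the $y$-coordinates of the sheets over that point. Translate both tangent planes to the corresponding point of the first sheet, and let $J$ be the positive rotation through a right angle in each. The last two components of $\Phi$ are the values of
$$g(Jv_1,Jv_2)-g(v_1,v_2),$$
where $v_1$ is the lift of $1\in\C$ to the first plane and $v_2$ is the lift of $1$ or $i$ to the second. Thus $\Phi(g)=0$ exactly when the sheets meet and $J$ defines an orthogonal complex structure on the sum of their tangent planes.

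By Lemma~2 with $k=1$ and $r=2$, conformal variations supported away from $o$ translate and tilt the two sheets arbitrarily to first order. So there is an $(n-2)$-parameter family through $g_*$ on which $\Phi$ is a local diffeomorphism. Restrict attention to a small closed ball of parameters. By degree theory, every family close to this one on that ball contains a metric $g$ near $g_*$ with $\Phi(g)=0$. It remains to prove the following lemma.

\vskip .1in
\noindent
{\bf Lemma~3.} {\sl If $g$ is sufficiently near $g_*$ and $\Phi(g)=0$, then $f_g$ is the unique area minimizing representative of $\alpha$.}

\vskip .1in
\noindent
{\em Proof.} Here ``small'' will mean tending to zero in $C^\infty$ as $g\rightarrow g_*$. After pulling back by a diffeomorphism near the identity, we may assume that $f_g=f$ and that $J$ is the standard complex structure of $\C^2$ at $o$. Indeed, translate the double point to the origin, and write the sheets as $(z,w_1(z),y_1(z))$ and $(z_2(w),w,y_2(w))$. They are the images of the coordinate planes under
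$$(z,w,y)\mapsto\bigl(z+z_2(w),\ w+w_1(z),\ y+y_1(z)+y_2(w)\bigr).$$
Real linear changes of $z$ and $w$ then normalize $J$, and a tubular neighborhood takes care of the rest of the surface.

We will construct a closed form $\omega$, with $\omega-\omega_*$ small, such that $D=D_{g,\omega}$ vanishes to first order along $Z$. We first impose the condition
\begin{equation}\omega(v,\cdot)=g(Jv,\cdot)\qquad\hbox{for all $v$ tangent to a sheet of $f$.}\label{E:cal}\end{equation}
It says that $D$ and its derivatives along the fibers of the Grassmann bundle vanish on $Z_\Sigma$. The derivative of $\int D$ under a variation of $f$ is then the integral of the horizontal derivative of $D$ along the variation field. This integral is zero for every variation, since $f$ is minimal and $\omega$ is closed. So (\ref{E:cal}) implies that $D$ vanishes to first order on $Z_\Sigma$.

On $B$, write $z=x^1+ix^2$ and $w=t^3+it^4$, and sum over $a\in\{1,2\}$, $b\in\{3,4\}$ and the indices $j$ of $y$. Condition (\ref{E:cal}) prescribes the components
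\begin{align*}
\omega_{12}&=F(x),&\omega_{ab}&=F_{ab}(x),&\omega_{aj}&=F_{aj}(x)&&\hbox{on the first sheet,}\\
\omega_{34}&=G(t),&\omega_{ab}&=G_{ab}(t),&\omega_{bj}&=G_{bj}(t)&&\hbox{on the second.}
\end{align*}
Since $J$ is orthogonal at $o$, we have $F_{ab}(0)=G_{ab}(0)$. For any constants $c_{jab}$, the closed form
\begin{multline*}\omega_0=F\,dx^1\wedge dx^2+G\,dt^3\wedge dt^4-F_{ab}(0)\,dx^a\wedge dt^b\\
+d\left(x^aG_{ab}\,dt^b-t^bF_{ab}\,dx^a-y^jF_{aj}\,dx^a-y^jG_{bj}\,dt^b+c_{jab}\,y^jx^a\,dt^b\right)\end{multline*}
therefore satisfies (\ref{E:cal}) on $B$.

At $o$ we have $\omega_0(v,\cdot)=g(Jv,\cdot)$ for all $v\in\C^2$. So $D$ and its fiber derivatives vanish on $Z_o$. The horizontal derivative in a direction $e\in T_oM$ vanishes on $Z_o$ exactly when the Hermitian form
$$h_e(v)=(\nabla_e\omega_0)(v,Jv),\qquad v\in\C^2,$$
is zero. By the result for $Z_\Sigma$, this form vanishes on both coordinate lines, and only its off-diagonal part is in question.

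Suppose that $e$ and $v$ are tangent to the same sheet, whose second fundamental form is $A$, and let $v'\in\C^2$. Differentiating (\ref{E:cal}) along $e$ gives
$$(\nabla_e\omega_0)(v,v')=g(A(e,Jv),v')+g(A(e,v),Jv').$$
The right side changes sign when $(v,v')$ is replaced by $(Jv,Jv')$, so the off-diagonal part of $h_e$ is zero. Hence $h_e=0$ for all $e\in\C^2$. For $e=\partial/\partial y^j$, the last term in $\omega_0$ contributes $c_{jab}\,dx^a\wedge dt^b$ to $\nabla_e\omega_0$ at $o$, and we choose the constants to cancel the off-diagonal part. These constants are small, and so is $\omega_0-\omega_*$.

To extend $\omega_0$, let $\kappa$ be the ratio of the $g$-area of $f$ to $\int f^*\omega_*$. Write $\omega_0-\kappa\omega_*=d\beta$ on $B$ with $\beta$ small, and consider $\kappa\omega_*+d(\chi\beta)$, where $\chi$ is a cutoff function equal to one near $o$. Its pullback to $\Sigma$ differs from the area form by a small form of integral zero, supported away from $f^{-1}(o)$. We remove this difference by adding a small exact form supported away from $o$. The remaining error in (\ref{E:cal}) lies in the mixed components, and is also supported away from $o$. After a partition of unity it is a sum of terms $E_{aj}(x)\,dx^a\wedge dy^j$, in coordinates where the surface is $\{y=0\}$. Such a term agrees along the surface with $d(-y^jE_{aj}\,dx^a)$, so it too is removed by a small exact form. This completes the construction of $\omega$.

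The function $R=D-D_*$ is small, and vanishes to first order along $Z$. Near a point of $Z-Z_o$, Taylor's Theorem gives $|R|\leq C\|R\|_{C^2}\,\hbox{dist}(\cdot,Z)^2$. In the coordinates of (b), $Z$ is the union of $\{N=0,\ z=0\}$ and $\{N=0,\ \theta=0\}$. Expanding in $z$ and then in $\theta$, we find that
$$|R(z,\theta,0)|\leq C\|R\|_{C^4}|z|^2|\theta|^2,\qquad|\partial_NR(z,\theta,0)|\leq C\|R\|_{C^3}|z||\theta|.$$
Expanding in $N$, we conclude that $|R|\leq C\|R\|_{C^4}(|N|^2+|z|^2|\theta|^2)$. By (a), (b) and compactness, $|R|\leq\frac12D_*$ everywhere once $g$ is near enough to $g_*$.

Thus $D\geq0$, with zero set $Z$, and $\omega$ is a calibration for $g$ which calibrates $f$. Any minimizer in $\alpha$ is then calibrated by $\omega$, so it is supported in $f(\Sigma)$. Since $f(\Sigma)-\{o\}$ is connected, the Constancy Theorem shows that the minimizer is an integer multiple of $f$. Integrating $\omega$ shows that the multiple is one. This proves Lemma~3, and with it Theorem~3. QED

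\end{document}
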